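\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{\bf Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}

\title[CLR inequalities inside the spectral bands]
{Cwikel--Lieb--Rozenblum inequalities inside the spectral bands of periodic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spectral shift function for a perturbation $V$ of an
arbitrary Schr\"odinger operator in $\R^d$ with a bounded periodic
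potential. We prove a pointwise bound of Cwikel--Lieb--Rozenblum type
that holds inside the bands as well as in the gaps, and requires no
assumption on the Fermi surface. The constant is a locally integrable
function of the energy, locally bounded outside a discrete set. For the
Laplacian on $\mathbb{Z}^d$, $d\ge3$, we obtain
$\|\xi\|_{L_\infty}\le C\|V\|_{\ell_1}$. The results are applied to the
density of states of disordered and of finite crystals.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The Cwikel--Lieb--Rozenblum and Lieb--Thirring inequalities (see~\cite{FLW})
bound the number of negative eigenvalues of a Schr\"odinger operator in
$L_2(\R^d)$ by an integral of the potential $V\ge0$:
\begin{equation}\label{CLR}
N_-(-\Delta+1-V)\le C\int V(x)^q\,dx .
\end{equation}
Throughout the paper $q=d/2$ for $d\ge3$, $q>1$ for $d=2$, and $q=1$ for
$d=1$. The right-hand side is translation invariant and additive over
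disjoint supports, which is what makes~\eqref{CLR} useful for large systems.

Let $U$ be a real bounded potential, periodic with respect to a lattice,
and let
$$
H=-\Delta+U .
$$
Bounds similar to~\eqref{CLR} hold for the number of eigenvalues that cross
a given point in a gap of $H$ when a perturbation is switched on~\cite{Bir}.
Inside a band the role of this number is played by the spectral shift
function $\xi(\lambda;V)$. For a real bounded $V$ with compact support this
is the locally integrable function that vanishes near $-\infty$ and satisfies
$$
\Tr\bigl(f(H+V)-f(H)\bigr)=\int_\R\xi(\lambda;V)f'(\lambda)\,d\lambda,
\qquad f\in C_0^\infty(\R),
$$
see~\cite{Y}. It is the number of electrons that the defect $V$ expels from
a crystal with Fermi energy $\lambda$. The problem treated here is whether
$\xi$ obeys an additive bound of the form~\eqref{CLR} \emph{pointwise}
in~$\lambda$.

After integration in $\lambda$ such bounds are known for very general
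backgrounds~\cite{CHN}, \cite{HS}, \cite{HKNSV}. The Lieb--Thirring
inequality at positive density~\cite{FLLS} is also of integrated type.
Pointwise bounds are more delicate. They fail for the Landau Hamiltonian in
the plane (see the discussion in~\cite{HKNSV}), and in finite boxes they are
not uniform in the box even for the Laplacian~\cite{Kir}. For $U=0$ pointwise
estimates were proved in~\cite{Sob} and~\cite{P2}. They involve weights
growing in $x$, and so are not additive. The translation invariant resolvent
estimates of~\cite{FS} rely on the curvature of the sphere. For a periodic
operator the Fermi surface may have degenerate curvature, and it may be
singular at band crossings. We are not aware of an additive pointwise bound
in this setting.

Let $H(k)=(-i\nabla+k)^2+U$ be the Floquet operators on the torus of periods.
For $\lambda\in\spec H(k)$ we call the pair $(k,\lambda)$ \emph{regular} if
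there is a direction $e\in\R^d$ such that the quadratic form of
$\partial_eH(k)$ is positive definite on $\ker(H(k)-\lambda)$. We call
$\lambda$ a \emph{threshold} if some pair $(k,\lambda)$ is not regular. A
threshold $\lambda$ is \emph{non-degenerate} if at each such $k$ the
eigenvalue $\lambda$ is simple and the band function has an invertible
Hessian. We write $V_\pm=\max(\pm V,0)$, and $S_1$ denotes the unit
neighbourhood of a set~$S$.

The following theorem answers the question.

\begin{theorem}\label{T:main}
There is a function $K\in L_{1,\mathrm{loc}}(\R)$, depending only on $H$ and
$q$, such that for every real bounded $V$ with compact support and for almost
every~$\lambda$
\begin{equation}\label{main}
-K(\lambda)\int\bigl(V_-+V_-^q\bigr)dx\le\xi(\lambda;V)\le
K(\lambda)\min\Bigl(\int V_+\,dx,\ |(\supp V_+)_1|\Bigr).
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] on every bounded interval $K\in L_p$ for some $p>1$;
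\item[(ii)] the thresholds have no finite accumulation point, and $K$ is
locally bounded outside them;
\item[(iii)] near a non-degenerate threshold $\lambda_0$ the function $K$ is
bounded if $d\ge3$, and is $O(|\log|\lambda-\lambda_0||)$ if $d=2$.
\end{enumerate}
\end{theorem}

Every admissible $K$ majorizes the density of states (Remark~\ref{R:sharp}).
Hence singularities of $K$ cannot be avoided in general, and the logarithm in
(iii) cannot be improved. We do not obtain the optimal value of~$K$.

The proof reduces the problem to one dimension by slicing the Brillouin zone
into parallel lines. This is close in spirit to the lifting argument
of~\cite{LW}. On each line the resolvent is, up to a bounded term, a rational
function of bounded degree, although its poles may collide in an uncontrolled
way. We show that it is nevertheless a superposition of simple fractions whose
total weight is controlled by the maximal function of the density of states on
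that line. In the $x$-representation a simple fraction gives the triangular
truncation of a trace class operator. Parallel lines share the same
truncation, so the contributions can be added in the trace norm before it is
applied.

Section~\ref{sec2} contains the estimates for triangular truncation and for
rational functions. In Section~\ref{sec3} we combine them to place the
singular part of the sandwiched resolvent in the weak trace class.
Theorem~\ref{T:main} is proved in Section~\ref{sec4} by means of the
representation of $\xi$ found in~\cite{P1}. The lattice $\mathbb{Z}^d$ is
treated there as well. In Section~\ref{sec5} we estimate the effect of
disorder on the integrated density of states and show that the finite-size
correction in a box is at most of surface order.

\section{Two weak type estimates}\label{sec2}

For a compact operator $X$ let $n(s;X)$ be the number of its singular values
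greater than $s$. If $X=X^*$, let $n_\pm(s;X)$ be the number of eigenvalues of
$\pm X$ greater than $s$. Each of these functions satisfies Weyl's inequality
\begin{equation}\label{Weyl}
n(s+s';X+X')\le n(s;X)+n(s';X').
\end{equation}
We set $\|X\|_{1,\infty}=\sup_{s>0}s\,n(s;X)$. This quantity does not exceed
the trace norm $\|X\|_1$, and it is lower semicontinuous under convergence in
the operator norm. Finally,
$$
d\mu(t)=\frac{dt}{\pi(1+t^2)},\qquad t\in\R .
$$

\subsection*{Triangular truncation.}
Let $e\in\R^d$. For a Hilbert--Schmidt operator $B$ in $L_2(\R^d)$ or
$\ell_2(\mathbb{Z}^d)$ we denote by $\mathcal{S}_eB$ the operator with kernel
$$
\sgn\bigl(e\cdot(x-y)\bigr)B(x,y).
$$
The next result is classical, see~\cite{GK}. We give a short proof.

\begin{proposition}\label{P:trunc}
There is an absolute constant $C$ such that
$\|\mathcal{S}_eB\|_{1,\infty}\le C\|B\|_1$.
\end{proposition}

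\begin{proof}
By~\eqref{Weyl} we may assume that $B\ge0$. We approximate $B$ by operators of
finite rank and $e\cdot x$ by its truncated dyadic roundings. By lower
semicontinuity it then suffices to treat a finite block matrix $B=(B_{jl})>0$
and the Hermitian matrix $R=(i\sgn(j-l)B_{jl})$.

For $\Im\zeta>0$ the eigenvalues $z_j$ of $R-s+\zeta B$ lie in the upper
half-plane. The function $h(\zeta)=\sum_j(\pi-\arg z_j)$ is bounded and
harmonic, and its boundary values are $\pi n_+(s;R+tB)$ for almost every
$t\in\R$. The matrix $R+iB$ is block triangular. Its eigenvalues are $ib_j$,
where $b_j>0$ and $\sum b_j=\Tr B$. Since $R+tB\ge R$ for $t\ge0$, the Poisson
formula gives
$$
\frac\pi2\,n_+(s;R)\le\pi\int n_+(s;R+tB)\,d\mu(t)=h(i)
=\sum_j\arctan\frac{b_j}s\le\frac{\Tr B}s\,.
$$
Reversing the order of the blocks we get the same bound for $n_-(s;R)$.
\end{proof}

\subsection*{Rational functions.}
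The residues of a rational function may be very large when its poles are close
to each other. The following substitute for the partial fraction expansion is
stable.

\begin{proposition}\label{P:rat}
Let $F=Q/P$, where $P$ is a scalar polynomial of degree $m$ without real
zeros, and $Q$ is a polynomial of degree less than $m$ with coefficients in a
Banach space. Suppose that
$$
|\{\tau\in\R:\ \|F(\tau)\|>y\}|\le M/y\qquad\text{for all }y>0 .
$$
Let $\tau_j$ be the zeros of $P$, and let $\Gamma$ be the boundary of the union
of the discs $D_j=\{|\zeta-\tau_j|<|\Im\tau_j|/2\}$. Then
\begin{equation}\label{Cauchy}
F(\tau)=\frac1{2\pi i}\int_\Gamma\frac{F(\zeta)\,d\zeta}{\tau-\zeta},
\quad\tau\in\R,\qquad\text{and}\qquad
\int_\Gamma\|F(\zeta)\|\,|d\zeta|\le C_mM,
\end{equation}
where $C_m$ depends only on $m$.
\end{proposition}

\begin{proof}
The identity is Cauchy's formula, since $F$ is holomorphic outside
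$\bigcup D_j$ and vanishes at infinity.

Let $\zeta\in\Gamma$, $h=|\Im\zeta|$ and $J=[\Re\zeta-h,\Re\zeta+h]$. As
$\zeta\notin D_j$, we have
$h\le|\Im\tau_j|+|\zeta-\tau_j|\le3|\zeta-\tau_j|$ for every $j$. For
$\tau\in J$ we have $|\tau-\zeta|\le2h$, whence
$|\tau-\tau_j|\le7|\zeta-\tau_j|$ and
$$
|P(\tau)|\le7^m|P(\zeta)| .
$$
The subset of $J$ on which $\|F\|\le M/h$ has measure at least $h$. It
therefore contains $m$ points at mutual distances at least $h/(2m)$. At these
points $\|Q\|\le7^m|P(\zeta)|M/h$, and Lagrange interpolation gives
$$
\|F(\zeta)\|\le m(4m)^{m-1}7^m\,\frac M{|\Im\zeta|}\,.
$$
The circle $\partial D_j$ has length $\pi|\Im\tau_j|$, and
$|\Im\zeta|\ge|\Im\tau_j|/2$ on it. Thus
$\int_\Gamma|\Im\zeta|^{-1}|d\zeta|\le2\pi m$, which proves~\eqref{Cauchy}.
\end{proof}

\begin{corollary}\label{C:rat}
Suppose in addition that $|\tau_j|\le1/2$ for all $j$, and let $\chi$ be a
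Lipschitz function supported in $[-1,1]$. Then there are integrable
vector-valued functions $g_0,g_1$ such that for all $t\in\R$
\begin{equation}\label{g01}
\int_\R\chi(\tau)F(\tau)e^{i\tau t}d\tau=
\int_\R\bigl(g_0(\tau)+\sgn(t)\,g_1(\tau)\bigr)e^{i\tau t}d\tau ,
\end{equation}
and $\|g_0\|_{L_1}+\|g_1\|_{L_1}\le CM$. Here $C$ depends only on $m$ and on
the Lipschitz constant of~$\chi$.
\end{corollary}

\begin{proof}
By~\eqref{Cauchy} it suffices to obtain~\eqref{g01} for $1/(\tau-\zeta)$, with
a bound that is uniform in $\zeta=a+ib$, $|\zeta|\le1$, $b\ne0$. We write
$$
\frac{\chi(\tau)}{\tau-\zeta}=
\chi(a)\Bigl(\frac1{\tau-\zeta}-\frac1{\tau-i}\Bigr)+
\Bigl(\frac{\chi(\tau)-\chi(a)}{\tau-\zeta}+\frac{\chi(a)}{\tau-i}\Bigr).
$$
The last bracket is bounded by $C/(1+\tau^2)$ and is included in $g_0$. For the
first one we use the formula
$$
\lim_{T\to\infty}\int_{-T}^T\frac{e^{i\tau t}}{\tau-\zeta}\,d\tau=
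\pi i\,(\sgn t+\sgn b)\,e^{iat-|bt|}
$$
and its special case $\zeta=i$. It remains to observe that $e^{iat-|bt|}$ is
the Fourier transform of a probability density.
\end{proof}

\section{One-dimensional slices and a weak trace class bound for the
resolvent}\label{sec3}

We recall two facts from Floquet theory~\cite[Section~XIII.16]{RS}. Let
$E_n(k)$ be the eigenvalues of $H(k)$, and let $\psi_n(x,k)$ be the
eigenfunctions, orthonormal with respect to the normalized measure on the
torus. Then $f(H)$ has the kernel
\begin{equation}\label{Floquet}
(2\pi)^{-d}\sum_n\int f(E_n(k))\,e^{ik\cdot(x-y)}
\psi_n(x,k)\overline{\psi_n(y,k)}\,dk,
\end{equation}
where the integral is over the dual torus and $f$ is, say, bounded with compact
support. Secondly, $H$ has no eigenvalues, by Thomas' theorem~\cite{Th}.

In this section $\lambda_0\in\R$ is fixed. The constants $C$ may depend on $H$,
on $\lambda_0$ and on the choices made below.

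\subsection*{Cylinders.}
Let $\lambda_0$ be an eigenvalue of $H(k_0)$ of multiplicity $\nu$. For complex
$k$ near $k_0$ let $\Pi(k)$ be the Riesz projection corresponding to the
eigenvalues close to $\lambda_0$. Its range has a holomorphic basis
$\varphi_1(k),\dots,\varphi_\nu(k)$ which is orthonormal for real $k$. To get
one, take an orthonormal basis $\varphi^0_j$ at $k_0$ and multiply the vectors
$\Pi(k)\varphi_j^0$ by the inverse square root of the matrix
$((\Pi(k)\varphi_j^0,\varphi_i^0))$. By elliptic regularity the $\varphi_j$ are
holomorphic with values in~$L_\infty$.

Let $A(k)$ be the matrix of $H(k)$ in this basis. It is holomorphic, and it is
Hermitian for real $k$. We take the neighbourhood so small that, for some
$\delta\in(0,1]$ and all real $k$ in it, the eigenvalues of $A(k)$ lie in
$(\lambda_0-\delta,\lambda_0+\delta)$ and the other eigenvalues of $H(k)$ lie
outside $(\lambda_0-2\delta,\lambda_0+2\delta)$. Since the basis is
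orthonormal, the quadratic forms of $\partial_eA(k)$ and $\partial_eH(k)$ agree
on every eigenspace of~$A(k)$.

We call a unit vector $e$ \emph{admissible} if the function
$\tau\mapsto\det(A(k_0+\tau e)-\lambda_0)$ does not vanish identically. Such
vectors exist, since otherwise $\lambda_0$ would be an eigenvalue of $H$. We fix
one, denote by $m$ the order of the zero at $\tau=0$, and write
$$
A(\tau,\theta)=A(k_0+\tau e+\theta),\qquad\theta\in\R^d,\ \theta\perp e .
$$
By Rouch\'e's theorem, for every small $r\in(0,1]$ and every sufficiently small
$\rho>0$ the following holds whenever $|\theta|\le\rho$ and
$|z-\lambda_0|\le\rho$:
\begin{equation}\label{Rouche}
\begin{gathered}
|\det(A(\tau,\theta)-z)|\ge1/C\quad\text{for }r/2\le|\tau|\le r,\\
\det(A(\cdot,\theta)-z)\ \text{has exactly $m$ zeros in }|\tau|<r/2 .
\end{gathered}
\end{equation}
The real points $k_0+\tau e+\theta$ with $|\tau|<r$, $|\theta|<\rho$ form a
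cylinder $Z$. With it we associate the maximal function
\begin{equation}\label{W}
W(\theta,\lambda)=\sup_{s>0}\frac1s\,
\bigl|\{\tau\in(-r,r):\ \dist(\lambda,\spec A(\tau,\theta))\le s\}\bigr| .
\end{equation}

\subsection*{Localization.}
We cover the compact set $\{k:\lambda_0\in\spec H(k)\}$ of the dual torus by
finitely many cylinders $Z_l$, each with its own admissible direction. We choose
smooth functions $\chi_l\ge0$ supported in $Z_l$ such that $\sum\chi_l\le1$
everywhere and $\sum\chi_l=1$ near this set. Let $\Phi_l$ be the operator in
$L_2(\R^d)$ with Floquet fibres $\chi_l(k)\Pi_l(k)$, and let $\Phi=\sum\Phi_l$.
(If $\lambda_0\notin\spec H$, then $\Phi=0$.)

The operator $\Phi$ commutes with $H$. By compactness there is an
$\eta\in(0,1]$, smaller than all the numbers $\delta$ and $\rho$, such that
\begin{equation}\label{Phi}
\mathbf 1(|H-\lambda_0|\le\eta)\le\Phi\le\mathrm P:=\mathbf 1(H\le\lambda_0+2).
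\end{equation}
We set $I=(\lambda_0-\eta/2,\lambda_0+\eta/2)$ and
\begin{equation}\label{K0}
K_0(\lambda)=1+\sum_l\int_{|\theta|<\rho_l}W_l(\theta,\lambda)\,d\theta,
\qquad\lambda\in I .
\end{equation}
For $d=1$ the integral means the value at $\theta=0$.

\begin{theorem}\label{T:res}
Let $w\in L_2\cap L_\infty$ be real and let $Y_w(z)=w\,\Phi(H-z)^{-1}w$. Then
for $z=\lambda+i\varepsilon$, $\lambda\in I$, $0<\varepsilon<\eta/2$,
\begin{equation}\label{res}
\|Y_w(z)\|_{1,\infty}+\Tr\Im Y_w(z)\le CK_0(\lambda)\int w^2dx .
\end{equation}
\end{theorem}

\begin{proof}
By~\eqref{Weyl} it is enough to treat one cylinder, and we omit the index $l$.
Let $\mathfrak B$ be the projective tensor product of two copies of
$L_\infty(\R^d)$. Its elements define kernels $b(x,y)=\sum_ja_j(x)b_j(y)$, and
$\|b\|$ is the infimum of $\sum\|a_j\|_\infty\|b_j\|_\infty$. Summing operators
of rank one, we see that for real $k$
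\begin{equation}\label{rank1}
\bigl\|w(x)e^{ik\cdot(x-y)}b(x,y)w(y)\bigr\|_1\le\|b\|\int w^2dx .
\end{equation}
As in~\eqref{Floquet}, $Y_w(z)=(2\pi)^{-d}\int Y^\theta d\theta$, where
$Y^\theta$ has the kernel
$$
w(x)w(y)\,e^{i(k_0+\theta)\cdot(x-y)}
\int_{-r}^r\chi(k)\,R(\tau)(x,y)\,e^{i\tau e\cdot(x-y)}d\tau .
$$
Here $k=k_0+\tau e+\theta$ and
$$
R(\tau)(x,y)=\sum_{i,j=1}^\nu\varphi_i(x,k)\,
\bigl[(A(k)-z)^{-1}\bigr]_{ij}\,\overline{\varphi_j(y,\bar k)} .
$$

We fix $\theta$. The $\mathfrak B$-valued function $R$ is meromorphic in
$|\tau|\le r$. It has no real poles, because $\Im z>0$. Let $F$ be the sum of
its principal parts. By Cramer's rule and~\eqref{Rouche}, $F=Q/P$, where $P$ is
the monic polynomial whose zeros are the $m$ zeros of the determinant, and
$\deg Q<m$. Again by~\eqref{Rouche}, $\|R\|\le C$ for $r/2\le|\tau|\le r$.
Cauchy's formula on the circle $|\zeta|=r/2$, followed by the maximum principle
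for $R-F$, gives
\begin{equation}\label{RF}
\|F(\tau)\|\le C/|\tau|\quad(|\tau|\ge r),\qquad
\|R(\tau)-F(\tau)\|\le C\quad(|\tau|\le r).
\end{equation}
For real $\tau\in(-r,r)$ the matrix $A$ is Hermitian, so that
$$
\|R(\tau)\|\le C/\dist(\lambda,\spec A(\tau,\theta)).
$$
Together with \eqref{W} and \eqref{RF} this shows that $F$ satisfies the
hypothesis of Proposition~\ref{P:rat} with $M=C(1+W(\theta,\lambda))$.

We apply Corollary~\ref{C:rat} with $t=e\cdot(x-y)$ and add the integrable
function $\chi\cdot(R-F)$ to $g_0$. In view of~\eqref{rank1} we obtain
\begin{equation}\label{slice}
Y^\theta=B_0^\theta+\mathcal S_eB_1^\theta,\qquad
\|B_0^\theta\|_1+\|B_1^\theta\|_1\le C(1+W(\theta,\lambda))\int w^2dx .
\end{equation}

Since $\Im z>0$, the operator $Y^\theta$ is continuous in $\theta$ in the
Hilbert--Schmidt norm. Hence $\int Y^\theta d\theta$ is a limit of Riemann sums.
In each cell we choose the sample point so that $1+W$ at this point is at most
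twice its mean over the cell. By~\eqref{slice} every such sum has the form
$B_0+\mathcal S_eB_1$ with
$$
\|B_0\|_1+\|B_1\|_1\le CK_0(\lambda)\int w^2dx .
$$
Proposition~\ref{P:trunc} and lower semicontinuity now bound the first term
in~\eqref{res}.

The operator $\Im Y_w(z)$ is non-negative. Writing
$D=\dist(\lambda,\spec A(\tau,\theta))$, we have
$$
\Tr\Im Y_w(z)\le C\int w^2dx\iint\frac{\varepsilon\,d\tau\,d\theta}{D^2+\varepsilon^2},
$$
and
$$
\int_{-r}^r\frac{\varepsilon\,d\tau}{D^2+\varepsilon^2}=
\int_0^\infty|\{\tau:D\le s\}|\,\frac{2\varepsilon s\,ds}{(s^2+\varepsilon^2)^2}
\le\frac\pi2\,W(\theta,\lambda).
$$
This bounds the second term.
\end{proof}

\subsection*{The function $K_0$.}
We shall use three standard properties of the sets and maps definable in the
o-minimal structure $\R_{\mathrm{an}}$, see~\cite{DM}. These are the objects
described by first order formulas involving polynomials and analytic functions
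restricted to compact boxes.
\begin{enumerate}
\item[(a)] Each member of a definable family of subsets of $\R$ is a finite
union of points and intervals, and their number is bounded uniformly over the
family.
\item[(b)] A definable family of non-empty sets has a definable selection.
\item[(c)] A definable map of one variable is piecewise $C^1$.
\end{enumerate}

\begin{proposition}\label{P:K0}
For any choice of the cylinders $K_0\in L_p(I)$ for some $p>1$. The cylinders
can be chosen so that $K_0$ is bounded on $I$ if $\lambda_0$ is not a threshold,
or if $d\ge3$ and $\lambda_0$ is a non-degenerate threshold. If $d=2$ and
$\lambda_0$ is a non-degenerate threshold, they can be chosen so that
$K_0(\lambda)\le C(1+|\log|\lambda-\lambda_0||)$.
\end{proposition}

\begin{proof}
We fix a cylinder and $\theta$. Let $a(\tau)$ be one of the ordered eigenvalues
of $A(\tau,\theta)$, and let $I'=[\lambda_0-\eta,\lambda_0+\eta]$. The function
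$a$ is Lipschitz. By~(a), the set
$$
\Sigma_\varepsilon=\{\tau\in(-r,r):\ a(\tau)\in I',\ a'(\tau)\text{ exists},\
|a'(\tau)|<\varepsilon\}
$$
has at most $C$ components, uniformly in $\theta$ and $\varepsilon$.

On each component $|a-\lambda|\le2r\varepsilon$ for some $\lambda\in I'$, and
hence $|\det(A-\lambda)|\le C\varepsilon$. Let $P$ be the monic polynomial of
degree $m$ with the same zeros in $|\tau|<r/2$ as this determinant.
By~\eqref{Rouche} and the maximum principle, $|P/\det(A-\lambda)|\le C$ for
$|\tau|\le r$. Thus $|P|\le C\varepsilon$ on the component, and therefore
$|\Sigma_\varepsilon|\le C\varepsilon^{1/m}$. It follows that $a'\ne0$ almost
everywhere on $a^{-1}(I')$, and that
$$
\int_{a^{-1}(I')}|a'(\tau)|^{-\alpha}d\tau\le C,\qquad\alpha=1/(2m).
$$
The image of the Lebesgue measure under $a$ has on $I'$ the density
$$
\sigma(\lambda)=\sum_{a(\tau)=\lambda}|a'(\tau)|^{-1},
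$$
and by~\eqref{Rouche} this sum has at most $m$ terms. Hence
$$
\int_{I'}\sigma^{1+\alpha}d\lambda\le
m^\alpha\int_{a^{-1}(I')}|a'|^{-\alpha}d\tau\le C .
$$
For $\lambda\in I$ the values $s>\eta/2$ contribute at most $C$ to~\eqref{W}. The
smaller values contribute at most twice the sum of the Hardy--Littlewood maximal
functions of the $\nu$ densities $\sigma\mathbf 1_{I'}$. So
$\|W(\theta,\cdot)\|_{L_{1+\alpha}(I)}\le C$ uniformly in $\theta$, and the first
assertion follows from Minkowski's inequality.

Next, let $(k_0,\lambda_0)$ be regular. We take the direction $e$ from the
definition. It is admissible, and $\partial_\tau A\ge\kappa>0$ in a small
cylinder. Each ordered eigenvalue then increases in $\tau$ at a rate at least
$\kappa$, so that $W\le2\nu/\kappa$.

Finally, let $\lambda_0$ be a simple eigenvalue of $H(k_0)$, and let $k_0$ be a
non-degenerate critical point of the scalar function $A$. We choose $e$ with
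$\partial_e^2A(k_0)\ne0$. In a small cylinder the function $A(\cdot,\theta)$ has
a unique critical point, with critical value $g(\theta)$, and
$$
|\partial_\tau^2A|\ge1/C,\qquad|\partial_\tau A|\ge|A-g|^{1/2}/C .
$$
The measure in~\eqref{W} is therefore at most $Cs|\lambda-g|^{-1/2}$ for
$s\le|\lambda-g|/2$, and at most $Cs^{1/2}$ for larger $s$. Hence
$$
W(\theta,\lambda)\le C|\lambda-g(\theta)|^{-1/2}.
$$
The function $g$ has a critical point at $0$. Its Hessian there is a Schur
complement of the Hessian of $A$, and so is invertible. By the Morse lemma
$$
\int W(\theta,\lambda)\,d\theta\le C\int_{[-1,1]^{d-1}}
\Bigl|\lambda-\lambda_0-\sum_j\pm\theta_j^2\Bigr|^{-1/2}d\theta .
$$
For $d=2$ the integral is $O(1+|\log|\lambda-\lambda_0||)$. For $d\ge3$ it is
bounded. Indeed, the image of the Lebesgue measure on $[-1,1]^2$ under
$\pm\theta_1^2\pm\theta_2^2$ has compact support and density $O(1+|\log|y||)$, and
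the convolution of such a density with $|y|^{-1/2}$ is bounded.
\end{proof}

The next fact is essentially contained in~\cite{GN}. We prove it in the form in
which we need it.

\begin{proposition}\label{P:thr}
The interval $I$ contains only finitely many thresholds.
\end{proposition}

\begin{proof}
If $\lambda\in I\cap\spec H(k)$, then $k$ lies in one of the cylinders and
$\lambda$ is an eigenvalue of the corresponding matrix $A(k)$. Regularity of
$(k,\lambda)$ is expressed by a first order formula in terms of $A$. So the
thresholds in $I$ form a definable set.

Suppose that this set is infinite. By (a)--(c) there is a $C^1$ curve
$k(\lambda)$, defined on an interval and lying in one cylinder, such that no pair
$(k(\lambda),\lambda)$ is regular and $\ker(A(k(\lambda))-\lambda)$ has constant
positive dimension. Every vector of one of these kernels extends to a $C^1$
section $v(\lambda)$. We differentiate the equation
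$(A(k(\lambda))-\lambda)v(\lambda)=0$ and take the scalar product with $v$. This
gives $(\partial_eA\,v,v)=\|v\|^2$ for $e=k'(\lambda)$. So the pair is regular, a
contradiction.
\end{proof}

\section{Cwikel--Lieb--Rozenblum inequalities in the bands}\label{sec4}

We need two results from scattering theory. The first is the theorem of Birman and
Entina~\cite{BE}, see also~\cite{Y}. If $G$ is a Hilbert--Schmidt operator, then
$G(H-\lambda-i\varepsilon)^{-1}G^*$ has a limit in norm as $\varepsilon\to0^+$ for
almost every~$\lambda$.

The second is Pushnitski's representation~\cite{P1}. Let $H_0$ be bounded below and
let $w\ge0$ be bounded. Suppose that for some large $c$ and $j$ the operator
$w(H_0+c)^{-1/2}$ is compact, $w(H_0+c)^{-j}$ is Hilbert--Schmidt, and
$(H_0\pm w^2+c)^{-j}-(H_0+c)^{-j}$ is trace class. Then for almost every $\lambda$
the limit $T=w(H_0-\lambda-i0)^{-1}w$ exists in norm, and the spectral shift
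function of the pair $H_0\pm w^2$, $H_0$ equals
\begin{equation}\label{Push}
\pm\int_\R n_\mp(1;\Re T+t\Im T)\,d\mu(t).
\end{equation}
These hypotheses hold if $H_0$ is a Schr\"odinger operator with a bounded potential
and $w$ is a bounded function with compact support.

\begin{proof}[Proof of Theorem~\ref{T:main}]
By~\eqref{Push} a non-negative perturbation has a non-negative spectral shift
function. Since spectral shift functions add up along a chain of operators,
$$
\xi(\lambda;-V_-)\le\xi(\lambda;V)\le\xi(\lambda;V_+).
$$
So it suffices to consider $V=\pm w^2$. We fix $\lambda_0$, use the notation of
Section~\ref{sec3}, and first prove~\eqref{main} on $I$ with $K=CK_0$.

The spectral projection $\mathrm P$ has a bounded kernel. Hence for every real
$v\in L_2\cap L_\infty$
\begin{equation}\label{wPw}
\Tr v\mathrm Pv\le C\int v^2dx .
\end{equation}
In particular, $v\Phi^{1/2}$ is Hilbert--Schmidt, and $Y_v=Y_v(\lambda+i0)$ exists
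for almost every $\lambda\in I$. By lower semicontinuity it satisfies~\eqref{res}.
For an operator $B\ge0$ with eigenvalues $b_j>0$ we have
$$
\int n(s;tB)\,d\mu(t)=\sum_j\mu\{|t|>s/b_j\}\le\frac{2\Tr B}{\pi s}\,.
$$
Combining this with \eqref{Weyl} and \eqref{res} we find
\begin{equation}\label{near}
\int n(s;\Re Y_v+t\Im Y_v)\,d\mu(t)\le\frac{CK_0(\lambda)}s\int v^2dx,\qquad s>0 .
\end{equation}

By~\eqref{Phi} the operator $G_0(z)=(1-\Phi)(H-z)^{-1}$ is holomorphic in
$|z-\lambda_0|<\eta$. Let
$$
c=\|U\|_\infty+|\lambda_0|+2,\qquad R_c=(H+c)^{-1}.
$$
Then $H+c\ge-\Delta+2$, and $\lambda+c>0$ on $I$. The spectral theorem
and~\eqref{Phi} give
\begin{equation}\label{far}
R_c-C\,R_c\mathrm PR_c\le G_0(\lambda)\le CR_c,\qquad\lambda\in I .
\end{equation}
In~\eqref{Push} we have $T=wG_0(\lambda)w+Y_w$.

\smallskip
\emph{The lower bound.} By \eqref{far}, the Birman--Schwinger principle
and~\eqref{CLR},
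$$
n_+(1/2;wG_0w)\le n_+\bigl(1/2;Cw(-\Delta+1)^{-1}w\bigr)\le C\int w^{2q}dx .
$$
Now \eqref{Push}, \eqref{Weyl} and \eqref{near} yield
$$
-\xi(\lambda;-w^2)\le C\int w^{2q}dx+CK_0(\lambda)\int w^2dx .
$$

\emph{The first upper bound.} By~\eqref{far}, $wG_0w\ge-Cw\mathrm Pw$. So
$n_-(1/2;wG_0w)\le C\int w^2dx$ in view of~\eqref{wPw}. As before we conclude that
$$
\xi(\lambda;w^2)\le CK_0(\lambda)\int w^2dx .
$$

\emph{The second upper bound.} Let $S=\supp w$ and $v(x)=e^{-\dist(x,S)}$. For
$j\ge1$ the $j$-neighbourhood of $S$ has measure at most $Cj^d|S_1|$. Hence
$\int v^2dx\le C|S_1|$.

Let $f\in L_2$, $u=R_cwf$ and $\phi=\min(v^{-1},j)$. Then $\phi=1$ on $S$ and
$|\nabla\phi|\le\phi$, so that
$$
(wf,u)=\Re\bigl((H+c)u,\phi^2u\bigr)
=\|(H+c)^{1/2}\phi u\|^2-\|u\nabla\phi\|^2\ge\|\phi u\|^2 .
$$
Letting $j\to\infty$ we see that $X=v^{-1}R_cw$ is bounded and
\begin{equation}\label{X}
X^*X\le wR_cw .
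\end{equation}
Next we use the identity
$$
\Phi(H-z)^{-1}=R_c\bigl[(z+c)^2\Phi(H-z)^{-1}+\Phi(H+z+2c)\bigr]R_c .
$$
For $z=\lambda\in I$ the last term in the brackets is non-negative. Since
$R_cw=vX$, it follows from \eqref{far} and \eqref{X} that for all real $t$
$$
\Re T+t\Im T\ge X^*(1+\Theta_t)X,\qquad
\Theta_t=(\lambda+c)^2(\Re Y_v+t\Im Y_v)-Cv\mathrm Pv .
$$
The operator $X^*(1+\Theta_t)X$ has at most $n_-(1;\Theta_t)$ negative eigenvalues.
By \eqref{Push}, \eqref{wPw} and \eqref{near},
$$
\xi(\lambda;w^2)\le\int n_-(1;\Theta_t)\,d\mu(t)\le CK_0(\lambda)\,|S_1| .
$$

\emph{Definition of $K$.} By Proposition~\ref{P:thr} the thresholds have no finite
accumulation point. For each $\lambda_0$ we choose the cylinders as in
Proposition~\ref{P:K0}. We take the intervals $I$ centred at the thresholds, and
countably many intervals centred at other points that cover the rest of $\R$. Let
$K(\lambda)$ be the infimum of $CK_0(\lambda)$ over those of these intervals that
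contain $\lambda$. Then \eqref{main} holds almost everywhere, and (i)--(iii) follow
from Proposition~\ref{P:K0}.
\end{proof}

\begin{remark}
{\rm
The boundedness of $V$ and the compactness of its support are used only to define
$\xi$ and to apply~\eqref{Push}. The function $K$ depends neither on
$\|V\|_\infty$ nor on the size of the support.
}
\end{remark}

On the lattice the result takes a particularly simple form. Let $H$ be the discrete
Laplacian in $\ell_2(\mathbb{Z}^d)$, with symbol $2\sum_j(1-\cos k_j)$. Krein's
theorem gives $\|\xi(\cdot\,;V)\|_{L_1(\R)}\le\|V\|_{\ell_1}$, see~\cite{Y}. In
dimensions three and higher the $L_1$-norm can be replaced by the supremum.

\begin{corollary}\label{C:lattice}
If $d\ge3$, then for every real $V\in\ell_1(\mathbb{Z}^d)$
\begin{equation}\label{lattice}
\|\xi(\cdot\,;V)\|_{L_\infty(\R)}\le C_d\sum_{x\in\mathbb{Z}^d}|V(x)| .
\end{equation}
\end{corollary}

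\begin{proof}
The arguments of Section~\ref{sec3} apply with $\nu=1$, $\varphi_1=1$, $A$ equal to
the symbol, and sums over $x$ in place of integrals. All critical points of the
symbol are non-degenerate, so $K_0$ is bounded near every $\lambda_0$. Multiplication
by $w\in\ell_2$ is a Hilbert--Schmidt operator. Hence \eqref{Push} applies and
$\|wG_0w\|_1\le C\sum w^2$. Together with~\eqref{near} this proves~\eqref{lattice}
near each $\lambda_0$, and so on the compact interval $[-1,4d+1]$. Outside this
interval $T=T^*$ and $\|T\|_1\le\sum w^2$, which gives the same bound.
\end{proof}

\section{Applications to the density of states}\label{sec5}

Additivity allows us to pass to the thermodynamic limit in~\eqref{main}. Let $V$ be a
uniformly bounded real random potential, stationary and ergodic with respect to the
lattice of periods of $U$ or to a sublattice of finite index. Periodic $V$ are
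included. We denote by $N$ and $N_V$ the right-continuous integrated densities of
states of $H$ and $H+V$, see~\cite{PF}. The function $N$ is continuous. The spatial
mean of a stationary function $f$ is denoted by $\langle f\rangle$.

\begin{theorem}\label{T:IDS}
Let $S=\supp V_+$. For almost every $\lambda$
\begin{equation}\label{IDS}
-K(\lambda)\,\langle V_-+V_-^q\rangle\le N(\lambda)-N_V(\lambda)\le
K(\lambda)\min\bigl(\langle V_+\rangle,\langle\mathbf 1_{S_1}\rangle\bigr).
\end{equation}
If $K\le C$ on an open interval, then \eqref{IDS} holds at every point of that
interval with $C$ in place of~$K$.
\end{theorem}

\begin{proof}
We use the link between $\xi$ and $N-N_V$, compare~\cite{KS}. Let $\Lambda_L$ be the
cube of side $L$ centred at the origin, and let
$\xi_L=L^{-d}\xi(\cdot\,;V\mathbf 1_{\Lambda_L})$. For fixed $t>0$ the Feynman--Kac
formula gives
$$
\Tr\bigl(e^{-t(H+V\mathbf 1_{\Lambda_L})}-e^{-tH}\bigr)=
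\Tr\mathbf 1_{\Lambda_L}\bigl(e^{-t(H+V)}-e^{-tH}\bigr)+O(L^{d-1}).
$$
By the trace formula and the ergodic theorem, almost surely
$$
\int e^{-t\lambda}\xi_L(\lambda)\,d\lambda\to
\int e^{-t\lambda}\bigl(N(\lambda)-N_V(\lambda)\bigr)d\lambda,\qquad t>0 .
$$
The same argument applies to the constant potential $-\|V\|_\infty$. Let $\xi_L^-$ be
the corresponding function. Both $-\xi_L^-$ and $\xi_L-\xi_L^-$ are non-negative and
supported in a fixed half-line. The continuity theorem for Laplace transforms shows
that they converge vaguely, and therefore $\xi_L\to N-N_V$ vaguely. Since $K$ is
locally integrable, we can pass to the limit in~\eqref{main} and obtain~\eqref{IDS}.
The last assertion follows by right continuity.
\end{proof}

For example, suppose that repulsive impurities of bounded range occupy the lattice
sites with concentration $p$. Then $0\le N-N_V\le Cp$ uniformly on any compact
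interval without thresholds. The constant does not depend on the strength of the
impurities or on the correlations between their positions.

\begin{remark}\label{R:sharp}
{\rm
Taking $V\equiv\varepsilon$ in~\eqref{IDS} and letting $\varepsilon\to0$ along a
sequence, we find that $K\ge N'$ almost everywhere. In two dimensions $N'$ has a
logarithmic singularity at the energy of a non-degenerate saddle point of a band
function. So the logarithm in Theorem~\ref{T:main} is of the right order. The same
argument shows that \eqref{lattice} fails for $d=1,2$, where the density of states of
the discrete Laplacian is unbounded.
}
\end{remark}

We finish with finite crystals. Let $\gamma_1,\dots,\gamma_d$ be a basis of the lattice
of periods, let $L_1,\dots,L_d$ be positive integers, and let
$$
\Lambda=\{s_1\gamma_1+\dots+s_d\gamma_d:\ 0<s_j<L_j\}.
$$
We denote by $N_D(\lambda;\Lambda)$ the number of Dirichlet eigenvalues of $H$ in
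$\Lambda$ that do not exceed~$\lambda$.

\begin{theorem}\label{T:box}
Let $J$ be a compact interval that contains no thresholds or, if $d\ge3$, only
non-degenerate ones. Then for all $\lambda\in J$
\begin{equation}\label{box}
0\le|\Lambda|\,N(\lambda)-N_D(\lambda;\Lambda)\le C_J\,|\partial\Lambda|,
\end{equation}
where $|\partial\Lambda|$ is the surface area and $C_J$ is independent of
$L_1,\dots,L_d$.
\end{theorem}

\begin{proof}
We regard $H$ as periodic with cell $\Lambda$. Then $|\Lambda|N(\lambda)$ is the mean,
over the quasi-momentum, of the number of Floquet eigenvalues not exceeding $\lambda$.
The first inequality follows from the variational principle.

For the second one we tile $\R^d$ with translates of $\Lambda$. Let $S$ be a thin closed
neighbourhood of the union of their boundaries, and let $V=g\mathbf 1_S$, $g>0$. Then
$\langle\mathbf 1_{S_1}\rangle\le C|\partial\Lambda|/|\Lambda|$. The function $K$ is
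bounded in a neighbourhood of $J$, so Theorem~\ref{T:IDS} gives
$$
|\Lambda|\,N(\lambda)\le|\Lambda|\,N_V(\lambda)+C_J|\partial\Lambda|
$$
for every $g$. As $g\to\infty$, the Floquet eigenvalues of $H+V$ increase to the
Dirichlet eigenvalues of $H$ in $\Lambda\setminus S$. These are not smaller than the
Dirichlet eigenvalues in $\Lambda$. By dominated convergence
$$
\lim_{g\to\infty}|\Lambda|\,N_V(\lambda)\le N_D(\lambda;\Lambda),
$$
and \eqref{box} follows.
\end{proof}

\end{document}
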